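\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\wh}{\widehat}
\newcommand{\tendd}{\stackrel{\mathcal D}{\longrightarrow}}

\title{A second-moment proof of the Azriel--Rinott theorem\\ on regression prediction with random covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear predictor is fitted by least squares to $n$ observations with random covariates, and the true regression need not be linear. Azriel and Rinott approximated its prediction error to within $O(n^{-3/2})$, and obtained an expansion and a central limit theorem for a version of Mallows $C_p$ that estimates the approximation. Their method of selecting covariates for multi-task prediction rests on this theorem.

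We give a short proof of the whole theorem. For the approximation, we average over the orderings of the sample, so that three dependent factors can be bounded using three disjoint parts of the data. The only moment of a sum that is then needed is the variance of a mean. The statements about $C_p$ follow from an exact identity and one use of the delta method.

The proof also needs weaker assumptions: eight moments of the data and two of the inverse Gram matrix. A few more lines improve the remainder to the sharp order $O(n^{-2})$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{A general description of the problem}

The subject of this paper is the error of a least squares predictor as a function of the number of observations used to fit it. Azriel and Rinott \cite{AR} study this function in order to choose a common set of covariates for many regressions. In their motivating example each regression belongs to one doctor, and the response is the length of a visit. A long record of visits supports more covariates than a short one. Hence one has to estimate, from $N$ available observations, how well a set of covariates would predict if it were fitted to $n$ observations.

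Their main theorem \cite[Theorem 2.1]{AR} does this in two stages. It approximates the prediction error by a constant plus a multiple of $1/n$, and it describes the asymptotic behavior of an estimator of this approximation. Their results on several datasets and on consistent selection are derived from it. Our aim is to prove it more simply.

The estimator descends from the $C_p$ of Mallows \cite{Mallows}. For other versions with random covariates, see Rosset and Tibshirani \cite{RT}. Rigorous expansions of prediction errors based on moments of the inverse Gram matrix were developed for time series by Findley and Wei \cite{FW} and by Chan and Ing \cite{CI}. Apart from \cite{AR}, the closest work is that of Mourtada \cite{Mourtada}, who bounds the expected excess risk of least squares in misspecified models under a small-ball condition. His bound is one-sided, and it tracks the dimension, which we keep fixed. Terms of order $n^{-2}$ in mean squared errors were computed from stochastic expansions by Rilstone, Srivastava and Ullah \cite{RSU}; see also Rosenblatt and Nadler \cite{RN}. The only earlier proof of the full theorem that we know is the original one.

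\subsection{A formal setup}

Let $(X,Y),(X_1,Y_1),(X_2,Y_2),\ldots$ be iid, with $X\in\mathbb R^p$ and $Y\in\mathbb R$ square integrable. One coordinate of $X$ may be constant. The set of covariates is fixed, and we omit it from the notation. Throughout, $\Q:=E(XX')$ is invertible. Put
\[
\beta:=\Q^{-1}E(XY),\qquad e:=Y-X'\beta,\qquad e_i:=Y_i-X_i'\beta,\qquad \sigma^2:=Ee^2 .
\]
Then $E(Xe)=0$, although $E(e\mid X)$ need not vanish. The Gram matrix, the least squares estimator and the prediction error are
\[
\wh\Q_n:=\frac1n\sum_{i=1}^nX_iX_i',\qquad
\wh\beta_n:=\wh\Q_n^{-1}\,\frac1n\sum_{i=1}^nX_iY_i,\qquad
R(n):=E(Y-X'\wh\beta_n)^2 .
\]

\subsection{Three blocks of observations}

The error made in linearizing $\wh\beta_n$ is a product of three factors: the inverse Gram matrix and two centered sample means. The difficulty is that all three are computed from the same data. In \cite{AR} this dependence is handled by applying H\"older's inequality, with exponents $12,3,4,3$, to the entries of a product of four random matrices. This calls for twelfth and eighth moments of sums, which are bounded by counting terms in their expansions.

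We remove the dependence instead. The product of the two means is the average, over all orderings of the sample, of an expression that uses only the first two thirds of the data. The Gram matrix is the same for every ordering, and it is bounded below by the contribution of the last third. Expectations then factor, and only variances remain to be computed.

For the second stage, the proof in \cite{AR} expands an estimated covariance matrix into three terms, derives its limit law using Kronecker products, and passes through several joint limits. We need none of these calculations, because the relevant trace is a fixed rational function of one vector of sample means.

The individual devices are classical. Averaging over orderings is Hoeffding's representation of a $U$-statistic \cite[Section 5]{Hoeffding}, and is a form of decoupling \cite{dlPG}. Bounding the smallest eigenvalue of a Gram matrix through subsamples appears, for example, in the proof of Theorem 2.1 of \cite{CI}. Treating a statistic as a smooth function of means is standard; see Bhattacharya and Ghosh \cite{BG}. The elementary decompositions \eqref{eq:risk} and \eqref{eq:pyth} are also used in \cite{AR}. Our contribution is to combine the first two devices so that the inverse Gram matrix is separated from both means at once.

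Section \ref{sec:single} states the theorem, a sharper rate, and the version for discrete covariates. Section \ref{sec:several} treats several datasets. The proofs are in Appendix A, and Appendix B lists the notation. No result of \cite{AR} is used.

\section{Prediction error for a single dataset}\label{sec:single}

\subsection{Preliminaries}

We write $|\cdot|$ for the Euclidean norm of a vector or the Frobenius norm of a matrix, and $\|Z\|:=(E|Z|^2)^{1/2}$. If $Z_1,\ldots,Z_m$ are iid, centered and square integrable, then the cross terms in the squared norm of their sum have mean zero, so
\begin{equation}\label{eq:var}
\Big\|\frac1m\sum_{i=1}^mZ_i\Big\|=\frac{\|Z_1\|}{\sqrt m}.
\end{equation}

We use the central limit theorem and the delta method in the following form \cite[Chapters 2 and 3]{vdV}. Let $M_N$ be the mean of $N$ iid square integrable vectors with expectation $\mu$, and let $g$ be a vector-valued function that is differentiable at $\mu$. Then $\sqrt N\{g(M_N)-g(\mu)\}$ converges in distribution to a centered normal vector. Normal laws are allowed to be degenerate.

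\subsection{Mallows $C_p$ for random covariates}

Let $\W:=E(XX'e^2)$ and $\V:=\W\Q^{-1}$. From a sample of size $N$ form
\[
\wh e_i:=Y_i-X_i'\wh\beta_N,\qquad
\wh\W_N:=\frac1N\sum_{i=1}^NX_iX_i'\,\wh e_i^{\,2},\qquad
\wh\V_N:=\wh\W_N\wh\Q_N^{-1}.
\]
The approximate prediction error of \cite{AR} and its estimator are
\[
AR(n):=\sigma^2+\frac{\tr\V}{n},\qquad
C(n,N):=\frac1N\sum_{i=1}^N\wh e_i^{\,2}+\Big(\frac1n+\frac1N\Big)\tr\wh\V_N .
\]
To describe their difference, set
\[
s_N:=\frac1N\sum_{i=1}^Ne_i^2,\qquad
U_N:=\frac1{\sqrt N}\sum_{i=1}^NX_ie_i,\qquad
\mathcal E_N:=\sigma^2-s_N+\frac{\tr(U_NU_N'\Q^{-1})-\tr\V}{N}.
\]

\begin{theorem}\label{thm:main}
Suppose that
\begin{enumerate}
\item[\rm(i)] $E|X|^8+EY^8<\infty$;
\item[\rm(ii)] for some $n_0$, the matrices $\wh\Q_n$, $n\ge n_0$, are almost surely invertible, and the entries of $\wh\Q_n^{-1}$ have second moments bounded uniformly in $n\ge n_0$.
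\end{enumerate}
Then there is a constant $B$ such that
\begin{equation}\label{eq:approx}
|R(n)-AR(n)|\le Bn^{-3/2}\qquad\text{for all }n\ge n_0 .
\end{equation}
As $N\to\infty$,
\begin{equation}\label{eq:expansion}
AR(n)-C(n,N)=\mathcal E_N+\frac{\tr\V-\tr\wh\V_N}{n}+o_p(1/N),
\end{equation}
where the last term does not depend on $n$, and
\begin{equation}\label{eq:orders}
\mathcal E_N=O_p(N^{-1/2}),\qquad \tr\V-\tr\wh\V_N=O_p(N^{-1/2}).
\end{equation}
Finally, for each fixed $n$ there is a variance $\tau^2$ such that
\begin{equation}\label{eq:clt}
\sqrt N\{C(n,N)-AR(n)\}\tendd\mathcal N(0,\tau^2).
\end{equation}
\end{theorem}

These are all the conclusions of \cite[Theorem 2.1]{AR}. That theorem assumes moments of every order in (i), with the remark that 24 or somewhat fewer suffice, and third moments in (ii). Its assumptions therefore imply ours. A starting index $n_0$ is implicit there too, since $\wh\Q_n$ is singular for $n<p$. With finitely many candidate sets of covariates, the bounds hold simultaneously for all of them.

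The estimates that prove \eqref{eq:approx} also give the correct order of the remainder.

\begin{proposition}\label{prop:sharp}
Under the assumptions of Theorem \ref{thm:main}, $R(n)-AR(n)=O(n^{-2})$. This order cannot be improved in general.
\end{proposition}

\subsection{Discrete covariates}

Condition (ii) can fail for discrete covariates, since $\wh\Q_n$ may be singular with positive probability for every $n$. Following \cite{AR}, define
\[
H_n:=\{\lambda_{\min}(\wh\Q_n)\ge\lambda_{\min}(\Q)/2\},\qquad
\widetilde R(n):=E\big[(Y-X'\wh\beta_n)^2\mid H_n\big].
\]
Our argument also gives their Theorem 2.3.

\begin{theorem}\label{thm:discrete}
Suppose that $X$ is bounded and $EY^8<\infty$. Then $\widetilde R(n)-AR(n)=O(n^{-3/2})$, and $P(H_n)>1-a^{n\lambda_{\min}(\Q)}$ for some $a\in(0,1)$ and all large $n$. Moreover, \eqref{eq:expansion}--\eqref{eq:clt} hold however the statistics are defined off $H_N$.
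\end{theorem}

\section{Several datasets}\label{sec:several}

Now take a fixed number $\mathcal J$ of independent datasets, the $j$th consisting of $N_j$ iid observations from a distribution $G_j$. A subscript $j$ marks quantities that belong to the $j$th dataset. Write $\mathbf N=(N_1,\ldots,N_{\mathcal J})$, and let $\mathbf R(n)$, $\mathbf{AR}(n)$ and $\mathbf C(n,\mathbf N)$ be the averages over $j$ of $R_j(n)$, $AR_j(n)$ and $C_j(n,N_j)$. The next statement contains the multi-task theorem \cite[Theorem 3.1]{AR}.

\begin{theorem}\label{thm:several}
Suppose that every $G_j$ satisfies {\rm(i)} and {\rm(ii)}. Then $\mathbf R(n)-\mathbf{AR}(n)=O(n^{-2})$. As all $N_j\to\infty$,
\[
\mathbf{AR}(n)-\mathbf C(n,\mathbf N)=\frac1{\mathcal J}\sum_{j=1}^{\mathcal J}
\Big\{\mathcal E_{j,N_j}+\frac{\tr\V_j-\tr\wh\V_{j,N_j}}{n}+o_p(1/N_j)\Big\},
\]
where the $o_p$ terms do not depend on $n$. If also $N_1/N_j\to a_j\in(0,\infty)$ for every $j$, then for fixed $n$,
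\[
\sqrt{N_1}\{\mathbf{AR}(n)-\mathbf C(n,\mathbf N)\}\tendd
\mathcal N\Big(0,\ \frac1{\mathcal J^2}\sum_{j=1}^{\mathcal J}a_j\tau_j^2\Big).
\]
\end{theorem}

\section{Appendix A: Proofs}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
We may assume that $\Q=I$. Indeed, replacing $X$ by $\Q^{-1/2}X$ preserves (i) and (ii), leaves predictions and residuals unchanged, and replaces each matrix whose trace appears in the theorem by a similar matrix. Put
\[
v_i:=X_ie_i,\qquad A_i:=I-X_iX_i' .
\]
Both are centered, and $\|v_1\|^2=\tr\V$. By (i), every polynomial of degree at most four in $(X,e)$ is square integrable. In particular $\|v_1\|$, $\|A_1\|$ and $\|A_1v_1\|$ are finite. By (ii), so is $\kappa:=\sup_{n\ge n_0}\|1/\lambda_{\min}(\wh\Q_n)\|$.

\medskip
\noindent\emph{The prediction error.}
Let $b:=\wh\beta_n-\beta$, and let bars denote means over the $n$ observations. Given the sample, $(e-X'b)^2$ has expectation $\sigma^2+|b|^2$. Together with \eqref{eq:var}, this gives
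\begin{equation}\label{eq:risk}
R(n)=\sigma^2+\|b\|^2,\qquad AR(n)=\sigma^2+\|\bar v\|^2 .
\end{equation}
The normal equations read $\wh\Q_nb=\bar v$, and $\bar A=I-\wh\Q_n$. Hence
\begin{equation}\label{eq:lin}
b-\bar v=\wh\Q_n^{-1}\bar A\bar v .
\end{equation}
We show that this vector has norm $O(1/n)$.

Let $n\ge3n_0$ and $m:=\lfloor n/3\rfloor\ge n/5$, and define
\[
T:=\frac1n\,A_1v_1+\frac{n-1}{n}\Big(\frac1m\sum_{i=1}^{m}A_i\Big)\Big(\frac1m\sum_{j=m+1}^{2m}v_j\Big).
\]
The two means in $T$ are independent, so by \eqref{eq:var},
\begin{equation}\label{eq:T}
\|T\|\le\frac{\|A_1v_1\|}{n}+\frac{\|A_1\|\,\|v_1\|}{m}\le\frac cn,
\qquad c:=\|A_1v_1\|+5\|A_1\|\,\|v_1\| .
\end{equation}

Average $T$ over the $n!$ orderings of the sample. The term $A_1v_1$ becomes $n^{-1}\sum_kA_kv_k$, and each $A_iv_j$ with $i\ne j$ becomes $\{n(n-1)\}^{-1}\sum_{k\ne l}A_kv_l$. Thus the average of $T$ is $n^{-2}\sum_{k,l}A_kv_l=\bar A\bar v$. Reordering changes neither $\wh\Q_n$ nor the law of the sample, so \eqref{eq:lin} and the triangle inequality give $\|b-\bar v\|\le\|\wh\Q_n^{-1}T\|$.

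Let $\widetilde\Q$ be the mean of $X_iX_i'$ over the last $n-2m\ge n/3\ge n_0$ observations. It is independent of $T$, and $\wh\Q_n-\widetilde\Q/3$ is positive semidefinite. Therefore
\begin{equation}\label{eq:key}
\|b-\bar v\|\le\|\wh\Q_n^{-1}T\|\le\Big\|\frac{3T}{\lambda_{\min}(\widetilde\Q)}\Big\|\le3\kappa\|T\|\le\frac{3\kappa c}{n}.
\end{equation}
So $\|b\|=\|\bar v\|+O(1/n)$, while $\|\bar v\|=(\tr\V/n)^{1/2}$. Squaring and using \eqref{eq:risk} proves \eqref{eq:approx} for $n\ge3n_0$.

For $n_0\le n<3n_0$ we only need $R(n)<\infty$. The vector $(X_i'b)_{i\le n}$ is an orthogonal projection of $(e_i)_{i\le n}$, so $\lambda_{\min}(\wh\Q_n)|b|^2\le b'\wh\Q_nb\le s_n$. By Cauchy--Schwarz, $\|b\|^2\le\kappa\|s_n\|<\infty$.

\medskip
\noindent\emph{The estimator.}
Now let $b$ and $\bar v$ refer to the sample of size $N$. Let $M_N$ be the vector of sample means of all monomials of degree at most four in $(X,e)$, and let $\mu:=EM_N$. The number $s_N$ and the entries of $\wh\Q_N$ and $\bar v$ are coordinates of $M_N$. Also,
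\[
b=\wh\Q_N^{-1}\bar v,\qquad \wh\W_N=\frac1N\sum_{i=1}^NX_iX_i'(e_i-X_i'b)^2,
\]
and the entries of the last matrix are polynomials in $M_N$ and $b$. By Cramer's rule, $(s_N,\tr\wh\V_N)=g(M_N)$, where $g$ is a rational map that does not depend on $N$ and whose denominator is a power of $\det\wh\Q_N$.

Substituting $\mu$ for $M_N$ turns $\wh\Q_N$, $b$ and $\wh\W_N$ into $I$, $0$ and $\W$. Thus $g$ is differentiable at $\mu$, and $g(\mu)=(\sigma^2,\tr\V)$. By the delta method,
\begin{equation}\label{eq:joint}
\sqrt N\,\big(s_N-\sigma^2,\ \tr\wh\V_N-\tr\V\big)\quad\text{has a centered normal limit.}
\end{equation}

Since $e_i=\wh e_i+X_i'b$ and $\sum_iX_i\wh e_i=0$, we have
\begin{equation}\label{eq:pyth}
\frac1N\sum_{i=1}^N\wh e_i^{\,2}=s_N-b'\wh\Q_Nb=s_N-\frac1N\,U_N'\wh\Q_N^{-1}U_N .
\end{equation}
Inserting this in the definition of $C(n,N)$ gives the identity
\[
AR(n)-C(n,N)=\mathcal E_N+\frac{\tr\V-\tr\wh\V_N}{n}
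+\frac{U_N'(\wh\Q_N^{-1}-I)U_N+\tr\V-\tr\wh\V_N}{N}.
\]
By \eqref{eq:var}, $U_N=O_p(1)$ and $\wh\Q_N\to I$ in probability. With \eqref{eq:joint}, this shows that the last numerator, which does not involve $n$, is $o_p(1)$. This proves \eqref{eq:expansion}. Next, $\mathcal E_N=\sigma^2-s_N+O_p(1/N)$, so \eqref{eq:joint} gives \eqref{eq:orders}. Finally,
\[
\sqrt N\{C(n,N)-AR(n)\}=\sqrt N(s_N-\sigma^2)+\frac1n\sqrt N(\tr\wh\V_N-\tr\V)+o_p(1),
\]
and \eqref{eq:joint} gives \eqref{eq:clt}. \qed

\bigskip
The remaining proofs concern the supplementary statements. They keep the notation introduced above for a sample of size $n$. Because $\bar A\bar v$ is the average of $T$ over orderings, \eqref{eq:T} shows, without using (ii), that
\begin{equation}\label{eq:w}
\|\bar A\bar v\|\le c/n\qquad(n\ge3).
\end{equation}

\noindent\textbf{Proof of Proposition \ref{prop:sharp}.}
Take $\Q=I$, and put $r:=b-\bar v$ and $w:=\bar A\bar v=\wh\Q_nr$. Then $\bar v'r=b'\wh\Q_nr=\bar v'w+r'w$, so by \eqref{eq:risk},
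\[
R(n)-AR(n)=2E(\bar v'w)+2E(r'w)+\|r\|^2 .
\]
The last two terms are $O(n^{-2})$ by \eqref{eq:key}, \eqref{eq:w} and Cauchy--Schwarz. For the first,
\[
E(\bar v'w)=\frac1{n^3}\sum_{i,j,k}E(v_i'A_jv_k)=\frac{E(v_1'A_1v_1)}{n^2}.
\]
Here every summand is integrable, since $v_i$ and $A_jv_k$ are square integrable. Unless $i=j=k$, some index occurs exactly once and the expectation vanishes. This proves the rate.

For sharpness, let $p=1$ and let $X,Y$ be independent standard normal variables. Then $n\wh\Q_n\sim\chi^2_n$, and (ii) holds with $n_0=5$ because $E\wh\Q_n^{-2}=n^2/\{(n-2)(n-4)\}$. We have $R(n)=1+E(1/\chi^2_n)=1+1/(n-2)$ and $AR(n)=1+1/n$. Their difference is $2/\{n(n-2)\}$. \qed

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:discrete}.}
Let $\lambda:=\lambda_{\min}(\Q)$, and let the entries of $XX'$ lie in $[-L,L]$. Off $H_n$, some entry of $\wh\Q_n-\Q$ exceeds $\lambda/(2p)$ in absolute value. By Hoeffding's inequality \cite[Theorem 2]{Hoeffding}, a mean of $n$ iid variables in $[-L,L]$ differs from its expectation by at least $\varepsilon$ with probability at most $2\exp\{-n\varepsilon^2/(2L^2)\}$. Thus
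\[
P(H_n^c)\le2p^2\exp\{-n\lambda^2/(8p^2L^2)\},
\]
which gives the bound on $P(H_n)$.

Now pass to coordinates with $\Q=I$, keeping the same event $H_n$, and set $b=0$ off $H_n$. On $H_n$ we have $1/\lambda_{\min}(\wh\Q_n)\le K$ for a constant $K$. By \eqref{eq:lin}, \eqref{eq:w}, Cauchy--Schwarz and Jensen's inequality,
\[
\|b-\bar v\|\le K\|\bar A\bar v\|+\|\bar v\,1_{H_n^c}\|
\le Kc/n+\{E|v_1|^4\,P(H_n^c)\}^{1/4}=O(1/n).
\]
As before, $\|b\|^2=\tr\V/n+O(n^{-3/2})$. The approximation follows because $\widetilde R(n)=\sigma^2+\|b\|^2/P(H_n)$.

The proof of \eqref{eq:expansion}--\eqref{eq:clt} used only (i) and the invertibility of $\wh\Q_N$. Its identities hold on $H_N$, and $P(H_N)\to1$, so its conclusions are unchanged. \qed

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:several}.}
The first two claims are the averages over $j$ of Proposition \ref{prop:sharp} and of \eqref{eq:expansion}. For the third, write
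\[
\sqrt{N_1}\{\mathbf{AR}(n)-\mathbf C(n,\mathbf N)\}
=\frac1{\mathcal J}\sum_{j=1}^{\mathcal J}\sqrt{\frac{N_1}{N_j}}\;\sqrt{N_j}\{AR_j(n)-C_j(n,N_j)\}.
\]
The summands are independent, and by \eqref{eq:clt} the $j$th converges in distribution to $\mathcal N(0,a_j\tau_j^2)$. \qed

\section{Appendix B: A table of notation}

\begin{center}
\begin{tabular}{ll}
Expression & Description\\ \hline
$n$, $N$ & Sample sizes for fitting the predictor and for estimating its error\\
$\beta$, $e$, $\sigma^2$ & Projection coefficients, projection residual, and $Ee^2$\\
$\Q$, $\W$, $\V$ & $E(XX')$, $E(XX'e^2)$ and $\W\Q^{-1}$; hats mark sample versions\\
$R$, $AR$, $C$ & Prediction error, its approximation, and the estimator\\
$\mathbf R$, $\mathbf{AR}$, $\mathbf C$ & Their averages over $\mathcal J$ datasets\\
$s_N$, $U_N$ & $N^{-1}\sum_ie_i^2$ and $N^{-1/2}\sum_iX_ie_i$\\
$\|Z\|$ & $(E|Z|^2)^{1/2}$\\
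$b$, $v_i$, $A_i$ & $\wh\beta-\beta$, $X_ie_i$ and $I-X_iX_i'$, in coordinates with $\Q=I$\\
$T$ & A vector built from two blocks, whose average over orderings is $\bar A\bar v$\\
$\widetilde\Q$ & The Gram matrix of the third block\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{AR} Azriel, D. and Rinott, Y. (2021). Optimal selection of sample-size dependent common subsets of covariates for multi-task regression prediction. \emph{Electron. J. Statist.} \textbf{15} 4966--5013. arXiv:2012.05949.

\bibitem{BG} Bhattacharya, R. N. and Ghosh, J. K. (1978). On the validity of the formal Edgeworth expansion. \emph{Ann. Statist.} \textbf{6} 434--451.

\bibitem{CI} Chan, N. H. and Ing, C.-K. (2011). Uniform moment bounds of Fisher's information with applications to time series. \emph{Ann. Statist.} \textbf{39} 1526--1550.

\bibitem{dlPG} de la Pe\~na, V. H. and Gin\'e, E. (1999). \emph{Decoupling: From Dependence to Independence}. Springer, New York.

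\bibitem{FW} Findley, D. F. and Wei, C.-Z. (2002). AIC, overfitting principles, and the boundedness of moments of inverse matrices for vector autoregressions and related models. \emph{J. Multivariate Anal.} \textbf{83} 415--450.

\bibitem{Hoeffding} Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} \textbf{58} 13--30.

\bibitem{Mallows} Mallows, C. L. (1973). Some comments on $C_p$. \emph{Technometrics} \textbf{15} 661--675.

\bibitem{Mourtada} Mourtada, J. (2022). Exact minimax risk for linear least squares, and the lower tail of sample covariance matrices. \emph{Ann. Statist.} \textbf{50} 2157--2178. arXiv:1912.10754.

\bibitem{RSU} Rilstone, P., Srivastava, V. K. and Ullah, A. (1996). The second-order bias and mean squared error of nonlinear estimators. \emph{J. Econometrics} \textbf{75} 369--395.

\bibitem{RN} Rosenblatt, J. D. and Nadler, B. (2016). On the optimality of averaging in distributed statistical learning. \emph{Inf. Inference} \textbf{5} 379--404. arXiv:1407.2724.

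\bibitem{RT} Rosset, S. and Tibshirani, R. J. (2020). From fixed-X to random-X regression: Bias-variance decompositions, covariance penalties, and prediction error estimation. \emph{J. Amer. Statist. Assoc.} \textbf{115} 138--151. arXiv:1704.08160.

\bibitem{vdV} van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\end{thebibliography}

\end{document}
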